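\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,hyperref}

\newcommand\R{\mathbb R}
\newcommand\Sp{\mathbb S}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cN{\mathcal N}
\newcommand\cZ{\mathcal Z}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\e{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short construction of the elliptic scattering operator]{A short construction of the scattering operator for some nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^ote and Laurent proved that, for several analytic equations $\Delta u=f(u,\nabla u)$, solutions near infinity correspond bijectively to harmonic functions. We give a short proof, with the same spaces and rates. It covers semilinear equations, conformally invariant systems in the plane, harmonic maps, and the analogous problem near a point.

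The inverse of the radius is treated as a complex variable. The problem then takes place in a closed subalgebra of a Sobolev space on $\Sp^1\times\Sp^{d-1}$, where the Laplacian is inverted by dividing Fourier coefficients by positive integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and setting of the problem}

This article is about the behavior at infinity of solutions of
\begin{equation}\label{eq}
\Delta u=f(u,\nabla u),
\end{equation}
with $f$ real analytic. In \cite{CL}, C\^ote and Laurent match such solutions with harmonic functions, in a norm fine enough to see every spherical harmonic at its own rate of decay. Their motivation comes from nonradial wave equations, where the tails of stationary solutions drive the dynamics.

Their proof treats $\log|x|$ as a time, and solves an ill-posed evolution equation in norms whose radius of analyticity grows with time. It needs a product law based on eigenfunction bounds, a splitting of the angular derivatives, and, in the plane, a null form estimate and a second fixed point theorem.

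All of this can be replaced by one observation. Write $x=r\omega$ and look for
\[
u(x)=r^{2-d}\sum_{0\le \ell\le n}z^nF_{n,\ell}(\omega),\qquad z=1/r,
\]
where $F_{n,\ell}$ is a spherical harmonic of degree $\ell$. Now let $z$ run over the unit circle. The series becomes a function on $\Sp^1\times \Sp^{d-1}$, and the constraint $\ell\le n$ is stable under products, so the usual Sobolev product law applies. The Laplacian acts by the factor $(n-\ell)(n+\ell+d-2)$. Harmonic functions sit on the diagonal $n=\ell$, while the nonlinearity takes values in $n-\ell\ge1$, where we can divide and gain a derivative. The distance from the diagonal is the rate of scattering.

In this way we prove all the theorems of the introduction of \cite{CL}, as well as the general existence result \cite[Theorem 5.4]{CL}. No result of \cite{CL} is used. Its auxiliary statements on borderline nonlinearities, such as \cite[Theorem 5.5]{CL}, are not needed and are not reproved. Beyond textbook facts, we quote the analyticity of solutions and, in the applications, the regularity theorems of Trudinger, Rivi\`ere and Schoen. These are inputs in \cite{CL} too.

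Several ideas come from earlier work. Classifying solutions by comparison with a Dirichlet problem is the plan of \cite{CL}. Inverting the Laplacian on multiples of $|x|^2$, one homogeneous degree at a time, belongs to the theory of Fischer decompositions; see Ebenfelt and Render \cite{ER} for linear equations. The closest nonlinear work is by Han and Hung \cite{HH}. They parametrize solutions of the minimal surface and Monge--Amp\`ere equations near infinity by germs of harmonic functions, using the Kelvin transform, the same diagonal inverse, and estimates of Taylor polynomials in a Sobolev algebra on the sphere. We do not treat those equations; see also \cite{HHW} for singular solutions of the Yamabe equation. The set $\{e^{i\theta}\omega\}$ is the classical Lie sphere \cite{Mo}. On it, our equation is a time-periodic wave equation, for which splitting into kernel and range is standard (see for instance \cite{CS}). The norm $X$ below is modeled on those of Bourgain \cite{Bo}.

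\subsection{The functional setting}

Let $d\ge2$, let $S=\Sp^{d-1}$, and let $P_\ell$ be the projection of $L^2(S)$ onto spherical harmonics of degree $\ell$. We fix
\[
s>\frac d2+1,
\]
which includes the range $s>\frac d2+\frac32$ of \cite{CL}. Functions may be vector valued. The following spaces are those called $Z^\infty_{s,r}$ and $\cZ^\infty_{s,r_0}$ in \cite{CL}. For $v$ on $S$ and $r\ge1$, let
\[
\|v\|_{Z_{s,r}}^2=\sum_{\ell\ge0}\jb\ell^{2s}r^{2(\ell+d-2)}\|P_\ell v\|_{L^2}^2,\qquad \jb\ell=(1+\ell^2)^{1/2},
\]
so that $Z_{s,1}=H^s(S)$. A function $u$ on $\{|x|\ge r_0\}$ belongs to $\cZ_{s,r_0}$ if, for each $r\ge r_0$, the map $\rho\mapsto u(\rho\,\cdot)$ on $[r,\infty)$ is continuous into $Z_{s,r/r_0}$ and $C^1$ into $Z_{s-1,r/r_0}$, and if
\[
\|u\|_{\cZ_{s,r_0}}=r_0^{\frac{d-2}2}\sup_{r\ge r_0}\Big(\|u(r\cdot)\|_{Z_{s,r/r_0}}+\|(r\partial_ru)(r\cdot)\|_{Z_{s-1,r/r_0}}\Big)<\infty .
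\]
This norm is equivalent to the one in \cite{CL}. By the Sobolev embedding on $S$, such a function is $C^1$ and
\begin{equation}\label{decay}
|u|+|x||\nabla u|\le C(r_0)\,\|u\|_{\cZ_{s,r_0}}\,|x|^{2-d}.
\end{equation}

For $u_0\in H^s(S)$, we write $u_L(r\omega)=\sum_\ell r^{-(\ell+d-2)}P_\ell u_0(\omega)$ for its harmonic extension. Up to dilation, every harmonic element of $\cZ_{s,r_0}$ has this form. We say that $u$ \emph{scatters to $u_L$ at rate $\nu>0$} on $\{|x|\ge r_0\}$ if $u,u_L\in\cZ_{s,r_0}$, $u_L$ is harmonic, and
\[
\|(u-u_L)(r\cdot)\|_{Z_{s,r/r_0}}\le Cr^{-\nu}\qquad(r\ge r_0).
\]
In that case
\begin{equation}\label{modes}
\lim_{r\to\infty}r^{\ell+d-2}P_\ell u(r\cdot)=r_0^{\ell+d-2}P_\ell u_L(r_0\cdot)\qquad\text{for all }\ell .
\end{equation}
Thus \emph{$u$ determines $u_L$}, which gives all the claims below on uniqueness of $u_L$ and on injectivity. Scattering persists when $r_0$ is increased to $r_1$, and $\|u\|_{\cZ_{s,r_1}}\le(r_0/r_1)^{(d-2)/2}\|u\|_{\cZ_{s,r_0}}$. So for $d\ge3$ our solutions are small, as required in \cite{CL}, once $r_0$ is large.

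Unless it is called weak, a solution of \eqref{eq} is a $C^1$ distributional solution, with $(u,\nabla u)$ in the open set where $f$ is analytic. It is smooth in the interior by elliptic regularity, and therefore real analytic \cite{Mor}. In particular, two solutions outside a ball which agree near infinity are equal.

\subsection{Main results on the semilinear equation}

The first theorem constructs solutions and the second classifies them. Both follow from Theorem \ref{general}, which allows systems and gradient terms.

\begin{thm}\label{semi1}
Let $d\ge3$ and $\nu_0>0$. Let $f(y)=\sum a_py^p$ have positive radius of convergence, with $(d-2)p-d\ge\nu_0$ whenever $a_p\ne0$.

For each $u_0\in H^s(S)$, there are $r_0\ge1$ and a solution $u$ of $\Delta u=f(u)$ on $\{|x|\ge r_0\}$ which scatters to $u_L$ at rate $\nu_0$. It is the only solution in $\cZ_{s,r_0}$ which scatters to $u_L$, and the map $u_0\mapsto u$ is injective. If $\|u_0\|_{H^s}$ is small, one can take $r_0=1$, and then $\|u\|_{\cZ_{s,1}}\lesssim\|u_0\|_{H^s}$.
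\end{thm}

\begin{thm}\label{semi2}
Let $d\ge3$, $\kappa\in\R$, and let $p>\frac d{d-2}$ be an integer. Let $u$ be a weak solution of $\Delta u=\kappa u^p$ outside a ball. Assume one of the following:
\begin{itemize}
\item[(a)] $u(x)=o(|x|^{-2/(p-1)})$ as $|x|\to\infty$;
\item[(b)] $(d,p)\in\{(3,5),(4,3),(6,2)\}$ and $u$ is the restriction of a function in $\dot H^1(\R^d)$.
\end{itemize}
Then, for some $r_0$, $u$ scatters on $\{|x|\ge r_0\}$ to a unique $u_L$, at rate $(d-2)p-d$. In case {\rm(b)} this rate is $2$.
\end{thm}

Together these contain \cite[Theorems 1.1, 1.2 and 1.4]{CL}. There, (a) is replaced by the stronger hypotheses $u\in\dot H^1$ and $u=O(|x|^{-2/(p-1)-\eta})$ with $\eta>0$. One cannot change $o$ to $O$ in (a), since a positive multiple of $|x|^{-2/(p-1)}$ is a solution when $\kappa<0$.

The two corollaries in \cite{CL} follow at once. If all the limits in \eqref{modes} vanish in case (b), then $u_L=0$, and so $u=0$ by uniqueness and analyticity. For the defocusing solutions of \cite[Corollary 1.5]{CL}, V\'eron's bound $u=O(|x|^{2-d})$ from \cite{Ve} gives (a).

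\subsection{Main results on conformal equations in dimension \texorpdfstring{$2$}{2}}

Let $\cN$ be a compact analytic submanifold of a Euclidean space. Let $A$ be its second fundamental form, with the sign for which $\Delta u+A(u)(\nabla u,\nabla u)$ is the tangential part of $\Delta u$. Given an analytic $2$-form $\beta$ on $\cN$, define the tangent-valued form $H$ by $U\cdot H(V,W)=d\beta(U,V,W)$. The system
\begin{equation}\label{conf}
\Delta u=-A(u)(\nabla u,\nabla u)-H(u)(\partial_1u,\partial_2u)
\end{equation}
includes planar harmonic maps and the $H$-system. For $u_\infty\in\cN$, we denote by $\pi$ and $\pi^\perp$ the orthogonal projections onto $T_{u_\infty}\cN$ and its orthogonal complement.

\begin{thm}\label{planar}
Let $d=2$.

1) A weak solution $u\in H^1_{\rm loc}(\{|x|>1\},\cN)$ of \eqref{conf} with $\nabla u\in L^2$ has a limit $u_\infty$ at infinity. For some $r_0$, $u\in\cZ_{s,r_0}$ and $\pi(u-u_\infty)$ scatters at rate $2$ to a unique $u_L$. This $u_L$ has values in $T_{u_\infty}\cN$, and $P_0u_L=0$.

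2) Let $u_\infty\in\cN$, and let $u_0\in H^s(S;T_{u_\infty}\cN)$ satisfy $P_0u_0=0$. For large $r_0$, there is exactly one $\cN$-valued solution $u\in\cZ_{s,r_0}$ of \eqref{conf} such that $u\to u_\infty$ and $\pi(u-u_\infty)$ scatters to $u_L$. It is smooth, the rate is $2$, and $\|u-u_\infty\|_{\cZ_{s,r_0}}\to0$ as $r_0\to\infty$.
\end{thm}

This is \cite[Theorem 1.6]{CL}, where the unique point $u_\infty$ is to be understood as the limit of $u$.

\subsection{Main results on harmonic maps in dimension \texorpdfstring{$d\ge3$}{d>=3}}

In the chart $v=\pi(u-u_\infty)$, with Christoffel symbols $\Gamma$, the harmonic map equation $\Delta u=-A(u)(\nabla u,\nabla u)$ reads $\Delta v=-\Gamma(v)(\nabla v,\nabla v)$.

\begin{thm}\label{hm}
Let $d\ge3$.

1) A harmonic map $u\in C^2(\{|x|>1\},\cN)$ with $\nabla u\in L^2$ has a limit $u_\infty$ at infinity. For some $r_0$, $u-u_\infty\in\cZ_{s,r_0}$ and $v=\pi(u-u_\infty)$ scatters at rate $2(d-2)$ to a unique $u_L$, with values in $T_{u_\infty}\cN$.

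2) Let $u_\infty\in\cN$ and $u_0\in H^s(S;T_{u_\infty}\cN)$. For large $r_0$, there is exactly one harmonic map $u$ such that $u-u_\infty\in\cZ_{s,r_0}$ and $v=\pi(u-u_\infty)$ scatters to $u_L$. The rate is $2(d-2)$.

In both cases, let $u_{L,1}$ be the unique solution of $\Delta u_{L,1}=-\Gamma(u_L)(\nabla u_L,\nabla u_L)$ which scatters to $0$. Then
\[
\|(v-u_L-u_{L,1})(r\cdot)\|_{Z_{s,r/r_0}}\lesssim r^{-4(d-2)},\qquad
\|\pi^\perp(u-u_\infty)(r\cdot)\|_{Z_{s,r/r_0}}\lesssim r^{-(d-2)}.
\]
\end{thm}

This is \cite[Theorem 1.7]{CL}, with the sign in the equation for $u_{L,1}$ matched to the equation for $v$. The last exponent is twice the one obtained there.

\subsection{Main results close to a point}

\begin{thm}\label{point}
Let $d\ge2$, and let $f$ be analytic on an open set $O\subset\R^N\times\R^{Nd}$.

1) A solution of \eqref{eq} near $0$ can be written in exactly one way as $u=h+|x|^2g$, with $h$ harmonic and $g$ analytic near $0$.

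2) If $h$ is harmonic near $0$ and $(h(0),\nabla h(0))\in O$, then exactly one germ of solution has this form.
\end{thm}

This contains \cite[Theorem 1.11]{CL}. It also applies to harmonic maps in every dimension, a case left open in \cite[Section 1.6]{CL}. Part 1) is the classical Fischer decomposition. Constructions of the same kind as 2) appear in \cite{HH}, and we claim no priority for it.

\section{The linear operator and its inverse}

\subsection{The spaces \texorpdfstring{$\cA^\sigma$ and $X$}{A and X}}

Let $\Pi_n$ be the space of restrictions to $S$ of real polynomials of degree at most $n$, with $\Pi_n=\{0\}$ for $n<0$. It is the sum of the spaces of spherical harmonics of degrees $\ell\le n$ \cite[Chapter 5]{ABR}. We work with series
\[
F(z,\omega)=\sum_{n\ge0}z^nF_n(\omega)=\sum_{0\le\ell\le n}z^nF_{n,\ell}(\omega),\qquad F_n\in\Pi_n,\quad F_{n,\ell}=P_\ell F_n .
\]
The real Hilbert spaces $\cA^\sigma$ and $X$ are defined by
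\[
\|F\|_{\cA^\sigma}^2=\sum_{\ell\le n}\jb n^{2\sigma}\|F_{n,\ell}\|_{L^2}^2,\qquad
\|F\|_X^2=\sum_{\ell\le n}\jb n^{2s}(1+n-\ell)^2\|F_{n,\ell}\|_{L^2}^2 .
\]
Finite sums are dense in both, and $\cA^{s+1}\subset X\subset\cA^s$.

We say that $F$ has \emph{gap $j$} if $F_{n,\ell}=0$ whenever $n-\ell<j$; equivalently, $F_n\in\Pi_{n-j}$ for all $n$. This is a closed condition. The \emph{diagonal part} of $F$ is $F^0=\sum_\ell z^\ell F_{\ell,\ell}$, and $\|F^0\|_X\le\|F\|_X$. The map $E\varphi=\sum_\ell z^\ell P_\ell\varphi$ is an isometry from $H^s(S)$ onto the diagonal elements of $X$.

To return to $\R^d$, we use the Kelvin-type transform
\[
KF(r\omega)=r^{2-d}F(1/r,\omega)=\sum_{\ell\le n}r^{-(n+d-2)}F_{n,\ell}(\omega).
\]
The series converges with all its derivatives for $r>1$. Note that $KEu_0=u_L$.

\begin{lem}\label{trace}
If $F\in X$, then $KF\in\cZ_{s,1}$ and $\|KF\|_{\cZ_{s,1}}\lesssim\|F\|_X$. If $F$ has gap $j$, then
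\[
\|KF(r\cdot)\|_{Z_{s,r}}\lesssim r^{-j}\|F\|_X\qquad(r\ge1).
\]
In particular, the trace $TF=KF|_S$ is bounded from $X$ to $H^s(S)$, and $TE=\mathrm{Id}$.
\end{lem}

\begin{proof}
Let $F$ have gap $j\ge0$, and let $\rho\ge r\ge1$. For every nonzero term of $F$,
\[
r^{\ell+d-2}\rho^{-(n+d-2)}\le r^{-j}\qquad\text{and}\qquad \jb\ell^s+(n+d-2)\jb\ell^{s-1}\lesssim\jb n^s.
\]
Therefore
\begin{align*}
\|KF(\rho\cdot)\|_{Z_{s,r}}^2+\|\rho\partial_\rho KF(\rho\cdot)\|^2_{Z_{s-1,r}}
&\lesssim r^{-2j}\sum_\ell\Big(\sum_{n\ge\ell}\jb n^s\|F_{n,\ell}\|_{L^2}\Big)^2\\
&\lesssim r^{-2j}\|F\|_X^2,
\end{align*}
by the Cauchy--Schwarz inequality, since $\sum_{n\ge\ell}(1+n-\ell)^{-2}=\pi^2/6$. The bound is uniform in $\rho$, so continuity and differentiability in $\rho$ pass from finite sums to all of $X$.
\end{proof}

\subsection{Inverting the Laplacian}

Let $\Lambda=z\partial_z$ and $L=\Lambda(\Lambda+d-2)+\Delta_S$. In polar coordinates,
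\begin{equation}\label{L}
\Delta KF=r^{-d}(LF)(1/r,\omega),\qquad (LF)_{n,\ell}=(n-\ell)(n+\ell+d-2)F_{n,\ell}.
\end{equation}
For $R$ with gap $1$, define $GR$ by
\[
(GR)_{n,\ell}=\frac{R_{n,\ell}}{(n-\ell)(n+\ell+d-2)}\quad(n>\ell),\qquad (GR)_{\ell,\ell}=0 .
\]
Then $LGR=R$ and $GLF=F-F^0$, and $G$ preserves gaps. For $n>\ell$, the denominator is at least $\frac14\jb n(1+n-\ell)$. Hence
\begin{equation}\label{G}
\|GR\|_X\le4\|R\|_{\cA^{s-1}}.
\end{equation}

\section{Some properties of the spaces \texorpdfstring{$\cA^\sigma$}{A}}

\subsection{Product law}

\begin{lem}\label{algebra}
If $\sigma>d/2$, then $\|FF'\|_{\cA^\sigma}\lesssim\|F\|_{\cA^\sigma}\|F'\|_{\cA^\sigma}$, and gaps add under multiplication. Evaluation at any $(t,\omega)\in[0,1]\times S$ is continuous and multiplicative.
\end{lem}

\begin{proof}
Put $z=e^{i\theta}$. Since $0\le\ell\le n$, the norm of $\cA^\sigma$ is equivalent to that of $H^\sigma(\Sp^1\times S)$. This manifold has dimension $d$, so $H^\sigma$ is an algebra and embeds in $C^0$. The inclusion $\Pi_n\Pi_m\subset\Pi_{n+m}$ shows that products of finite sums are again of the allowed form, and that gaps add. The general case follows by density. The last claim follows from the embedding and the maximum principle in $z$.
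\end{proof}

\subsection{Action of derivatives}

Let $\nabla_S=(\nabla_S^1,\dots,\nabla_S^d)$ be the tangential gradient, seen as a vector in $\R^d$. Set
\begin{align*}
D_iF&=z\big(\nabla_S^iF-\omega_i(\Lambda+d-2)F\big),\\
B(F,F')&=(\Lambda+d-2)F\;(\Lambda+d-2)F'+\nabla_SF\cdot\nabla_SF'.
\end{align*}
With $t=1/r$, the formula $\nabla=\omega\partial_r+r^{-1}\nabla_S$ gives
\begin{equation}\label{deriv}
\partial_iKF=t^{d-2}(D_iF)(t,\omega),\qquad \nabla KF\cdot\nabla KF'=t^{2d-2}B(F,F')(t,\omega).
\end{equation}

\begin{lem}\label{derivatives}
The maps $D_i:\cA^s\to\cA^{s-1}$ and $B:\cA^s\times\cA^s\to\cA^{s-1}$ are bounded. The first preserves gaps and the second adds them.
\end{lem}

\begin{proof}
The Sobolev bounds hold because $\Lambda=-i\partial_\theta$ and $\nabla_S$ are first order operators on $\Sp^1\times S$, and $s-1>d/2$. It remains to count degrees. For polynomials $P,P'$ of degrees at most $n,m$, we have on $S$
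\begin{gather*}
\nabla_S^iP=\partial_iP-x_i\,x\cdot\nabla P\in\Pi_{n+1},\\
\nabla_SP\cdot\nabla_SP'=\nabla P\cdot\nabla P'-(x\cdot\nabla P)(x\cdot\nabla P')\in\Pi_{n+m}.
\end{gather*}
The factor $z$ in $D_i$ compensates for the extra degree in the first line.
\end{proof}

\section{Scattering in conformal variables}

\subsection{The nonlinearity and its scaling}

Let $d\ge3$ and $u=(u^1,\dots,u^N)$. We consider
\begin{equation}\label{f}
f(u,\nabla u)=\sum_ac_aM_a(u),\qquad c_a\in\R^N.
\end{equation}
Each monomial $M_a$ is a product of $p_a$ factors $u^j$, of $q_a$ factors $\partial_iu^j$, and of $k_a$ factors $\nabla u^j\cdot\nabla u^{j'}$. Its degree is $m_a=p_a+q_a+2k_a$. We assume that $\sum|c_a|\varrho^{m_a}<\infty$ for some $\varrho>0$, and that for some integer $\nu\ge1$,
\begin{equation}\label{nu}
\nu_a:=(d-2)m_a+2k_a-d\ge\nu\qquad\text{for all }a .
\end{equation}
This forces $m_a\ge2$. When all $k_a$ vanish, \eqref{nu} is the hypothesis of \cite[Theorem 5.4]{CL}. When all $q_a$ vanish, it is that of \cite[Theorem 5.6, 1(a)]{CL}.

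We call $\alpha\in(0,d-2)$ \emph{admissible} if
\begin{equation}\label{adm}
\alpha m_a+q_a+2k_a\ge\alpha+2\qquad\text{for all }a .
\end{equation}
The value $\alpha=\frac23(d-2)$ is always admissible. This is clear if $k_a\ge1$, and if $k_a=0$ then \eqref{nu} gives $(d-2)(m_a-1)\ge3$.

Fix an admissible $\alpha$. For $\lambda\ge1$, $u$ solves \eqref{eq} if and only if $u_\lambda(x)=\lambda^\alpha u(\lambda x)$ solves
\begin{equation}\label{scaled}
\Delta u_\lambda=\sum_ac_{a,\lambda}M_a(u_\lambda),\qquad c_{a,\lambda}=\lambda^{\alpha+2-\alpha m_a-q_a-2k_a}c_a .
\end{equation}
Since $|c_{a,\lambda}|\le|c_a|$, the estimates below are uniform in $\lambda$.

Let $\widetilde M_a(F)$ be obtained from $M_a(u)$ by replacing $u^j$, $\partial_iu^j$ and $\nabla u^j\cdot\nabla u^{j'}$ with $F^j$, $D_iF^j$ and $B(F^j,F^{j'})$. By \eqref{deriv}, $M_a(KF)=t^{d+\nu_a}\widetilde M_a(F)$. In view of \eqref{L}, $KF$ solves \eqref{scaled} as soon as
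\[
LF=Q_\lambda(F):=\sum_ac_{a,\lambda}\,z^{\nu_a}\widetilde M_a(F).
\]

\subsection{The fixed point}

\begin{prop}\label{fixed}
There is $\e>0$ such that the following holds for all $\lambda\ge1$, with $\mathcal B=\{F:\|F\|_X\le2\e\}$.

1) If $\|\varphi\|_{H^s}\le\e$, each of the two problems
\begin{equation}\label{fp}
F=F^0+GQ_\lambda(F),\qquad\text{with}\quad F^0=E\varphi\quad\text{or with}\quad TF=\varphi,
\end{equation}
has a unique solution in $\mathcal B$. It satisfies $\|F\|_X\le2\|\varphi\|_{H^s}$.

2) If $F\in\mathcal B$ and $F=F^0+GQ_\lambda(F)$, then $KF$ solves \eqref{scaled} on $\{|x|\ge1\}$ and scatters to $KF^0$ at rate $\nu$. Moreover, $GQ_\lambda(F^0)$ has gap $\nu$, and $F-F^0-GQ_\lambda(F^0)$ has gap $2\nu$.
\end{prop}

\begin{proof}
Let $F,F'\in\mathcal B$. We have $z\in\cA^{s-1}$ and $\nu_a\le(d-1)m_a$. Replacing the factors one at a time, Lemmas \ref{algebra} and \ref{derivatives} give
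\[
\|Q_\lambda(F)-Q_\lambda(F')\|_{\cA^{s-1}}\le\sum_a|c_a|\,m_aC^{m_a}\e^{m_a-1}\|F-F'\|_X\le C'\e\|F-F'\|_X
\]
for small $\e$, because $m_a\ge2$. Also $Q_\lambda(0)=0$, and $Q_\lambda(F)$ has gap $\nu$ because of the factors $z^{\nu_a}$. By \eqref{G} and Lemma \ref{trace}, both $GQ_\lambda$ and $(\mathrm{Id}-ET)GQ_\lambda$ are $\frac12$-Lipschitz on $\mathcal B$ if $\e$ is small. The two problems \eqref{fp} are equivalent to
\[
F=E\varphi+GQ_\lambda(F)\qquad\text{and}\qquad F=E\varphi+(\mathrm{Id}-ET)GQ_\lambda(F),
\]
respectively. So 1) follows from the contraction principle.

For 2), we have $LF=Q_\lambda(F)$, and $F-F^0$ has gap $\nu$. Lemma \ref{trace} gives the scattering. Finally, $Q_\lambda(F)-Q_\lambda(F^0)$ is a sum of products, each containing $z^{\nu_a}$ and a factor built from $F-F^0$. It therefore has gap $2\nu$, and so does its image under $G$.
\end{proof}

\section{Scattering close to infinity}

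\begin{thm}\label{general}
Let $d\ge3$, and let $f$ satisfy \eqref{f} and \eqref{nu}.

1) For $u_0\in H^s(S)$, there are $r_0\ge1$ and a solution $u$ of \eqref{eq} on $\{|x|\ge r_0\}$ which scatters to $u_L$ at rate $\nu$. If $\|u_0\|_{H^s}$ is small, one can take $r_0=1$, and $\|u\|_{\cZ_{s,1}}\lesssim\|u_0\|_{H^s}$.

2) Let $u$ be a solution near infinity such that $|u|+|x||\nabla u|=o(|x|^{-\alpha})$ for some admissible $\alpha$. Then, for some $r_0$, $u$ scatters on $\{|x|\ge r_0\}$ to a unique $u_L$, at rate $\nu$.

3) Two solutions $u,u'\in\cZ_{s,r_0}$ such that $\|(u-u')(r\cdot)\|_{Z_{s,r/r_0}}\to0$ are equal.

4) In 1) and 2), $u(r_0\cdot)=KF$ for some $F\in X$. There is a unique solution of $\Delta u_{L,1}=f(u_L,\nabla u_L)$ which scatters to $0$, and
\[
\|(u-u_L-u_{L,1})(r\cdot)\|_{Z_{s,r/r_0}}\lesssim r^{-2\nu}.
\]
\end{thm}

We prove existence here and the rest in the next section.

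\begin{proof}[Proof of 1)]
Fix an admissible $\alpha$. We have $(u_L)_\lambda=KE\varphi_\lambda$, where
\[
\varphi_\lambda=\sum_\ell\lambda^{\alpha-(d-2)-\ell}P_\ell u_0,\qquad\|\varphi_\lambda\|_{H^s}\le\lambda^{\alpha-(d-2)}\|u_0\|_{H^s}.
\]
This is at most $\e$ for large $\lambda$, and already for $\lambda=1$ if $\|u_0\|_{H^s}\le\e$. Solve \eqref{fp} with $F^0=E\varphi_\lambda$, define $u$ by $u_\lambda=KF$, and take $r_0=\lambda$. Proposition \ref{fixed} and Lemma \ref{trace} give the claims.
\end{proof}

\section{The Dirichlet problem}

\subsection{A uniqueness result}

For an admissible $\alpha$, let
\[
[u]=\sup_{|x|\ge1}|x|^\alpha\big(|u|+|x||\nabla u|\big).
\]

\begin{lem}\label{unique}
There is $\delta>0$, independent of $\lambda\ge1$, with the following property. If $u,v$ solve \eqref{scaled} on $\{|x|\ge1\}$, $u=v$ on $S$, and $[u],[v]\le\delta$, then $u=v$.
\end{lem}

\begin{proof}
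Let $w=u-v$. By \eqref{adm}, for small $\delta$,
\[
|\Delta w|\le\sum_a|c_a|\,m_aC^{m_a}\delta^{m_a-1}[w]\,|x|^{-\alpha m_a-q_a-2k_a}\le\mu|x|^{-\alpha-2},\qquad\mu=C'\delta[w].
\]
The function $b=|x|^{-\alpha}-|x|^{2-d}$ satisfies $-\Delta b=\alpha(d-2-\alpha)|x|^{-\alpha-2}$. Both $b$ and $w$ vanish on $S$ and at infinity. The maximum principle, applied to each component of $w$, gives
\[
|w|\lesssim\mu b\lesssim\mu(|x|-1)|x|^{-\alpha-1}.
\]
Now use the interior estimate $|\nabla w(x)|\lesssim\rho^{-1}\sup|w|+\rho\sup|\Delta w|$ on the ball of center $x$ and radius $\rho=(|x|-1)/2$ \cite[Section 3.4]{GT}. It gives $|\nabla w|\lesssim\mu|x|^{-\alpha-1}$. Thus $[w]\le C''\delta[w]$, and $w=0$ if $C''\delta<1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{general}}

\begin{proof}[Proof of 2)]
As $\lambda\to\infty$, the hypothesis gives $[u_\lambda]\to0$, and $u_\lambda\to0$ in $C^1(\{\frac12\le|x|\le2\})$. The nonlinearities in \eqref{scaled} are bounded in every $C^j$ on a fixed neighborhood of $0$. Interior $W^{2,q}$ and Schauder estimates therefore bound $u_\lambda$ in every $C^j$ near $S$. By interpolation, $\varphi_\lambda=u_\lambda|_S$ tends to $0$ in $H^s(S)$.

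For large $\lambda$, let $F\in\mathcal B$ solve \eqref{fp} with $TF=\varphi_\lambda$. By \eqref{decay} and Lemma \ref{trace}, $[KF]\lesssim\|\varphi_\lambda\|_{H^s}\to0$. Lemma \ref{unique} shows that, for all large $\lambda$,
\begin{equation}\label{rep}
u_\lambda=KF,\qquad F\in\mathcal B,\qquad F=F^0+GQ_\lambda(F).
\end{equation}
Proposition \ref{fixed} now gives 2), with $r_0=\lambda$ and $(u_L)_\lambda=KF^0$.
\end{proof}

\begin{proof}[Proof of 3)]
By \eqref{decay}, both solutions satisfy the hypothesis of 2). So \eqref{rep} holds for $u$ and $u'$ with a common $\lambda$, and series $F$ and $F'$. The limits in \eqref{modes} are the same for $u$ and $u'$, whence $F^0=F'^0$. Since $GQ_\lambda$ is $\frac12$-Lipschitz on $\mathcal B$, we get $F=F'$. Thus $u=u'$ near infinity, and everywhere by analyticity.
\end{proof}

\begin{proof}[Proof of 4)]
In both cases \eqref{rep} holds with $\lambda=r_0$, so $u(r_0\cdot)=K(r_0^{-\alpha}F)$. Define $u_{L,1}$ by $(u_{L,1})_\lambda=KGQ_\lambda(F^0)$. It solves the required equation by \eqref{L}, and the estimates follow from Proposition \ref{fixed} and Lemma \ref{trace}. It is unique because, by \eqref{modes}, a harmonic function which scatters to $0$ vanishes.
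\end{proof}

\section{Scattering close to zero}

Let $d\ge2$. We now read a series $F$ as the function $y=t\omega\mapsto F(t,\omega)$ on the unit ball. Then $|y|^2\Delta=L$.

For $\sigma>d/2$, let $\cE^\sigma$ be the closure in $\cA^\sigma$ of the polynomials in $y=z\omega$. It is the subalgebra in which each $F_n$ is the restriction of a homogeneous polynomial of degree $n$; equivalently, $F_{n,\ell}=0$ for odd $n-\ell$. This parity condition is preserved by $G$. An element of $\cE^\sigma$ with gap $1$ has gap $2$, and is the product of $z^2=|y|^2$ and an element of $\cE^\sigma$. Finally,
\[
\partial_{y_i}=z^{-1}(\omega_i\Lambda+\nabla_S^i)
\]
is a first order operator on $\Sp^1\times S$ which preserves polynomials in $y$. It is therefore bounded from $\cE^s$ to $\cE^{s-1}$.

\begin{lem}\label{analytic}
If $v$ is analytic near $0$, then $v(\lambda\cdot)\to v(0)$ in every $\cE^\sigma$ as $\lambda\to0$. Conversely, every $F\in\cE^\sigma$ is analytic near $0$.
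\end{lem}

\begin{proof}
The homogeneous Taylor polynomials of $v$ satisfy $\sup_S|v_n|\le C^{n+1}$, which gives the first claim.

For the second, $F$ is bounded on $\Sp^1\times S$, so $\sup_S|F_n|\le C$ for all $n$. Let $\zeta=a+ib\in\mathbb C^d$. The trigonometric polynomial $F_n(a\cos\theta+b\sin\theta)$ is bounded by $C|\zeta|^n$, and its coefficient of $e^{-in\theta}$ is $2^{-n}F_n(\zeta)$. Hence $|F_n(\zeta)|\le C(2|\zeta|)^n$, and $\sum F_n$ is holomorphic for $|\zeta|<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
1) The solution is analytic, so $F=u(\lambda\cdot)\in\cE^s$ for small $\lambda$. Writing $F=F^0+(F-F^0)$ gives the decomposition, by Lemma \ref{analytic}. It is unique because a harmonic polynomial divisible by $|x|^2$ vanishes.

2) Write $u(\lambda y)=h(\lambda y)+\lambda W(y)$. For $W\in\cE^s$ with gap $2$, the equation for $u$ is equivalent to
\begin{equation}\label{local}
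W=\lambda\,G\Big[z^2f\big(h(\lambda y)+\lambda W,\ (\nabla h)(\lambda y)+\nabla W\big)\Big].
\end{equation}
Let $\|W\|_{\cA^s}\le\rho$. If $\rho$ and $\lambda$ are small, the arguments of $f$ are close to the constant $(h(0),\nabla h(0))$ in the algebra $\cE^{s-1}$. The Taylor series of $f$ at that point shows that the bracket is a bounded Lipschitz function of $W$ with values in $\cE^{s-1}$, uniformly in $\lambda$. By \eqref{G}, for small $\lambda$ the right-hand side of \eqref{local} is a contraction of this ball of $\cE^s$. Its fixed point has gap $2$, so it gives a solution of the required form, by Lemma \ref{analytic}.

If $h+|x|^2g$ is any solution with $g$ analytic, then $W=\lambda|y|^2g(\lambda y)$ lies in the same ball for small $\lambda$, and solves \eqref{local}. This proves uniqueness.
\end{proof}

\section{Applications}

We use twice the fact that a point is removable for $H^1$ solutions. Precisely, suppose that $U,\nabla U\in L^2$ and $\Delta U=R\in L^1$ on a punctured ball of $\R^d$, $d\ge2$. Then $U\in H^1$ and $\Delta U=R$ on the whole ball. Indeed, a point has zero capacity: there are cutoffs $0\le\chi_j\le1$ vanishing near the center, with $\chi_j\to1$ almost everywhere and $\nabla\chi_j\to0$ in $L^2$. One multiplies test functions by $\chi_j$ and passes to the limit.

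\subsection{Semilinear equations}

Theorem \ref{semi1} is Theorem \ref{general}, parts 1) and 3), with $q_a=k_a=0$ and $\nu=\lceil\nu_0\rceil$.

\begin{proof}[Proof of Theorem \ref{semi2}]
The exponent $\alpha=2/(p-1)$ is admissible, since $p>d/(d-2)$. In case (a), $u$ is bounded near infinity, hence smooth there, and $\Delta u=o(|x|^{-\alpha-2})$. The interior gradient estimate gives $\nabla u=o(|x|^{-\alpha-1})$, so Theorem \ref{general}, part 2), applies.

In case (b), let $U(y)=|y|^{2-d}u(y/|y|^2)$. The Kelvin transform is an isometry of $\dot H^1(\R^d)$, and $(d-2)p=d+2$. So $U$ is an $H^1$ solution of $\Delta U=\kappa U^p$ on a punctured ball, and then on the whole ball. Trudinger's theorem states that $H^1$ weak solutions of this critical equation are locally bounded, hence smooth (\cite{Tr}, see also \cite{BK}). Thus $u=O(|x|^{2-d})$, and (a) holds.
\end{proof}

\subsection{Conformal equations in dimension \texorpdfstring{$2$}{2}}\label{chart}

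We first fix a chart, in any dimension $d$. Near $u_\infty$, the manifold $\cN$ is an analytic graph
\[
\Phi(v)=u_\infty+v+\psi(v),\qquad v\in T_{u_\infty}\cN,
\]
where $\psi$ has normal values and $\psi(v)=O(|v|^2)$. For a map into $\cN$, the difference of the two sides of \eqref{conf} is tangent to $\cN$, and $\pi$ is injective on the tangent spaces at points near $u_\infty$. So for $u=\Phi(v)$, the system is equivalent to its projection by $\pi$. This is an equation of type \eqref{eq} for $v$, analytic for small $v$ and quadratic in $\nabla v$. The same holds for harmonic maps, with
\[
\Gamma(v)(\xi,\eta)=\pi A(\Phi(v))\big(d\Phi(v)\xi,d\Phi(v)\eta\big).
\]
Since $A(u_\infty)$ has normal values, $\Gamma(0)=0$.

\begin{proof}[Proof of Theorem \ref{planar}]
The inversion $U(y)=u(y/|y|^2)$ preserves the energy and the system \eqref{conf}, up to replacing $\beta$ with $-\beta$. Since $d=2$, we have $u(r_0\cdot)=K[U(\cdot/r_0)]$ whenever $U(\cdot/r_0)\in\cE^s$.

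1) The map $U$ is bounded with finite energy, and the right-hand side of its equation is in $L^1$. So it is a weak solution on the whole unit disc. Rivi\`ere's theorem states that $H^1$ weak solutions of \eqref{conf} on a disc are continuous \cite{Ri}, and they are then smooth \cite[Chapter 9]{GM}. Put $u_\infty=U(0)$. By Theorem \ref{point},
\begin{equation}\label{fischer}
\pi(U-u_\infty)=h+|y|^2g,\qquad h(0)=0 .
\end{equation}
By Lemma \ref{analytic}, the three functions $U-u_\infty$, $h$ and $|y|^2g$, evaluated at $y/r_0$, tend to $0$ in $\cA^{s+1}\subset X$ as $r_0\to\infty$. The third has gap $2$. Lemma \ref{trace} now gives 1), with $u_L(x)=h(x/|x|^2)$, and shows that $\|u-u_\infty\|_{\cZ_{s,r_0}}\to0$.

2) The function $h(y)=u_L(y/|y|^2)$ is harmonic in the disc, and $h(0)=P_0u_0=0$. Theorem \ref{point}, applied in the chart, gives a solution $U$ satisfying \eqref{fischer}. The estimates follow as in 1).

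For uniqueness, let $u'$ be another such solution and let $w=u'-u_\infty$. Since $w\to0$ and $|\Delta w|\lesssim|\nabla w|^2$, we have $\Delta|w|^2\ge|\nabla w|^2$ near infinity. By \eqref{decay}, the flux of $\nabla|w|^2$ through large circles is bounded. So $u'$ has finite energy near infinity, and it satisfies \eqref{fischer} by 1). The harmonic function is the same, by \eqref{modes}. Theorem \ref{point} gives $u'=u$ near infinity, hence everywhere by analyticity.
\end{proof}

\subsection{Harmonic maps in dimension \texorpdfstring{$d\ge3$}{d>=3}}

\begin{proof}[Proof of Theorem \ref{hm}]
Since $\Gamma(0)=0$, the monomials in the equation for $v$ have $k_a=1$, $q_a=0$ and $p_a\ge1$. Thus $\nu_a=(d-2)(p_a+1)$, and \eqref{nu} holds with $\nu=2(d-2)$. Every $\alpha\in(0,d-2)$ is admissible.

For 1), we use the $\e$-regularity theorem \cite[Theorem 2.2]{Sc}. It states that if $u$ is a $C^2$ harmonic map on a ball $B_\rho$ of radius $\rho$, and $\rho^{2-d}\int_{B_\rho}|\nabla u|^2$ is small enough, then
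\[
\sup_{B_{\rho/2}}|\nabla u|^2\lesssim\rho^{-d}\int_{B_\rho}|\nabla u|^2 .
\]
On the balls $B(x,|x|/2)$, this gives $\nabla u=o(|x|^{-d/2})$. Integrating along rays and great circles, we find a limit $u_\infty$ with $u-u_\infty=o(|x|^{1-d/2})$. Theorem \ref{general}, part 2), now applies to $v$ with $\alpha=(d-2)/2$.

For 2), Theorem \ref{general}, part 1), provides $v$, and we set $u=\Phi(v)$ after increasing $r_0$. Any other such map lies in the chart near infinity, so it equals $u$ by part 3) and analyticity. In both cases, part 4) gives the estimate involving $u_{L,1}$.

It remains to treat the normal component $\psi(v)$. By part 4), $v(r_0\cdot)=KF$ with $F\in X$. Multiplying $r_0$ by $\mu$ replaces $F$ with $\mu^{2-d}F(z/\mu,\omega)$, so we may assume that $F$ is small in $\cA^{s+1}$. If $\psi_j$ are the homogeneous Taylor polynomials of $\psi$, then
\[
\psi(KF)=K\Big[\sum_{j\ge2}z^{(j-1)(d-2)}\psi_j(F)\Big].
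\]
The sum converges in $\cA^{s+1}\subset X$ and has gap $d-2$. By Lemma \ref{trace}, $\psi(v)\in\cZ_{s,r_0}$ and $\|\psi(v)(r\cdot)\|_{Z_{s,r/r_0}}\lesssim r^{-(d-2)}$. In particular, $u-u_\infty=v+\psi(v)\in\cZ_{s,r_0}$.
\end{proof}

\end{document}
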